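\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newcommand{\Ex}{\mathop{\mathbb{{}E}}\nolimits}
\DeclareMathOperator{\Var}{Var}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Est}{\mathsf{Est}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A simpler linear time approximation of the TV distance between product distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Anand, Benford, and Guo that the total variation distance between product distributions can be approximated in linear time.
  The estimator is a four-line recursion that samples from only one of the two distributions.
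  Its variance is bounded by observing that it is never worse, in mean square, than guessing zero.
\end{abstract}

\maketitle

\section{Introduction}

The total variation (TV) distance measures how well a single sample can tell two distributions apart.
Two product distributions on $[q]^n$ are described by just $2qn$ numbers, yet computing their TV distance exactly is \#\textbf{P}-hard \cite{BGMMPV25}.

Approximation within a relative error is tractable.
Feng, Guo, Jerrum, and Wang \cite{FGJW23} gave a randomised polynomial time algorithm using couplings, and Feng, Liu, and Liu \cite{FLL24} gave a deterministic one by discretising the likelihood ratio.
Anand, Benford, and Guo \cite{ABG26} then brought the randomised running time down to linear.
More recent work gives formulas for the distance up to constant factors \cite{AKVZ26,Smi26} and algorithms for mixtures of products \cite{BCFM26,Fu26}.

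This note simplifies the proof of the linear time bound.
The only earlier proof that we know of is the original one.

\begin{theorem}[{\cite[Theorem 1]{ABG26}}]\label{thm:main}
  There is a randomised algorithm with the following guarantee.
  Given the marginals of $P=\bigotimes_{i=1}^nP_i$ and $Q=\bigotimes_{i=1}^nQ_i$ on $[q]^n$, and parameters $0<\eps\le1$ and $0<\delta<1$, it runs in time $O\left(qn\,\eps^{-2}\log\frac1\delta\right)$ and returns $Z\ge0$ such that
  \[
    \Pr\bigl[\,|Z-\dTV(P,Q)|\le\eps\,\dTV(P,Q)\,\bigr]\ge1-\delta.
  \]
\end{theorem}

The model is that of \cite{ABG26}: an arithmetic operation, a comparison, or a uniform draw from $(0,1)$ takes one step.
As usual, $\log\frac1\delta$ in a running time is read as at least $1$.
Marginal probabilities are allowed to be zero.

The proof in \cite{ABG26} hides a fair coin that chooses between $P$ and $Q$, and follows the posterior bias of the coin as the coordinates of a sample are revealed.
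Its estimator adds up the conditional expected increments of the absolute bias, which is a form of filtered Monte Carlo \cite{Gla93}.
A lemma on testing with unequal priors bounds the conditional expectation of each tail of this sum.
The second moment is then bounded by expanding the square and conditioning in the cross terms.

We keep two ideas from that proof: summing expected increments, and bounding the expected remainder by the distance itself.
The rest is simplified in two ways.
First, we sample from $P$ alone.
This removes the coin, the posterior, and the filtration, and a one-line bound on a single event replaces the lemma on priors with its case analysis.
Second, we do not compute the second moment or consider any cross terms.
We measure the error of every partial estimate against the \emph{final} answer $\dTV(P,Q)$, rather than against its own mean.
The empty estimate $0$ has squared error $\dTV(P,Q)^2$.
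Each level of the recursion adds a constant that moves the mean towards $\dTV(P,Q)$, so the mean squared error cannot grow.

Sections~\ref{sec:alg} and~\ref{sec:analysis} contain the whole proof of Theorem~\ref{thm:main}.
In Section~\ref{sec:faster} we note that the same induction gives the running time $O\left(qn+n\,\eps^{-2}\log\frac1\delta\right)$, provided that a uniform element of $[q]$ can be drawn in one step.

\section{The algorithm}\label{sec:alg}

Write $(x)_+:=\max\{x,0\}$ and
\[
  d:=\dTV(P,Q)=\sum_{x\in[q]^n}\bigl(P(x)-Q(x)\bigr)_+=\max_{S\subseteq[q]^n}\bigl(P(S)-Q(S)\bigr).
\]
Fixing the last coordinate in this sum leaves a sum of the same kind, except that $P$ and $Q$ carry different weights.
We therefore allow a weight from the start.
For $0\le i\le n$ and $x\in[q]^i$, put $P(x):=\prod_{j\le i}P_j(x_j)$ and $Q(x):=\prod_{j\le i}Q_j(x_j)$, where empty products are $1$.
For $t\ge0$, let
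\begin{equation}\label{eqn:F}
  F_i(t):=\sum_{x\in[q]^i}\bigl(P(x)-tQ(x)\bigr)_+-(1-t)_+.
\end{equation}
This is the familiar hockey-stick divergence of the first $i$ coordinates.
We have $F_0(t)=0$ and $F_n(1)=d$.
Algorithm~\ref{alg:est} estimates $F_i(t)$ by evaluating the same expression exactly for coordinate $i$ alone, and then recursing on one random value of that coordinate.

\begin{algorithm}[htbp]
\caption{The estimator $\Est(i,t)$}\label{alg:est}
\begin{algorithmic}[1]
  \State If $i=0$, \Return $0$.
  \State $C\gets\sum_{c=1}^q\bigl(P_i(c)-tQ_i(c)\bigr)_+-(1-t)_+$.
  \State Draw $X$ from $P_i$.
  \State \Return $C+\Est\bigl(i-1,\;tQ_i(X)/P_i(X)\bigr)$.
\end{algorithmic}
\end{algorithm}

The division is safe because $X$ is drawn from $P_i$.
A sum of positive parts is at least the positive part of the sum, so $C\ge0$ and the output is nonnegative.
The next two lemmas hold for all $0\le i\le n$ and $t\ge0$.
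The first says that no call overshoots $d$ on average.

\begin{lemma}\label{lem:mean}
  $\Ex\left[\Est(i,t)\right]=F_i(t)\le d$.
\end{lemma}

The second says that every call is at least as good an estimate of $d$ as the constant $0$.

\begin{lemma}\label{lem:error}
  $\Ex\left[(\Est(i,t)-d)^2\right]\le d^2$.
\end{lemma}

The theorem follows by the usual median of means argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By the two lemmas, $\Est(n,1)$ has mean $d$ and variance at most $d^2$.
  If $d=0$, it equals $0$ almost surely.
  Otherwise, by Chebyshev's inequality, the average of $s:=\lceil4/\eps^2\rceil$ independent copies misses $d$ by more than $\eps d$ with probability at most $1/4$.
  Let $Z$ be the median of $r$ independent such averages, where $r$ is the least odd integer with $r\ge8\ln\frac1\delta$.
  If $Z$ misses, then more than half of the averages do.
  By Hoeffding's inequality, this has probability at most $e^{-r/8}\le\delta$.

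  Each of the $n$ levels of the recursion takes $O(q)$ steps, and the median can be selected in $O(r)$ steps.
  The total time is $O(qnsr)$, as required.
\end{proof}

\section{The analysis}\label{sec:analysis}

Both lemmas are proved by induction on $i$, for all $t\ge0$ at once.
They hold for $i=0$, since $\Est(0,t)=F_0(t)=0$.
Fix $i\ge1$ and $t\ge0$, and write the output of $\Est(i,t)$ as
\[
  A=C+B,
\]
where $B$ is the value returned by the recursive call.
Here $C\ge0$ is a constant, and all of the randomness, including the choice of $X$, is in $B$.

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
  Applying the induction hypothesis for each value of $X$ gives
  \begin{align*}
    \Ex B&=\sum_{c:\,P_i(c)>0}P_i(c)\,F_{i-1}\!\left(\frac{tQ_i(c)}{P_i(c)}\right)\\
    &=\sum_{c=1}^q\;\sum_{x\in[q]^{i-1}}\bigl(P(x)P_i(c)-tQ(x)Q_i(c)\bigr)_+-\sum_{c=1}^q\bigl(P_i(c)-tQ_i(c)\bigr)_+
    =F_i(t)-C,
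  \end{align*}
  where the terms with $P_i(c)=0$ in the second line all vanish.
  Hence $\Ex A=F_i(t)$.

  For the inequality, let $S\subseteq[q]^n$ consist of the strings whose first $i$ coordinates give a positive term in the sum in \eqref{eqn:F}.
  Since $(1-t)Q(S)\le(1-t)_+$,
  \[
    F_i(t)=P(S)-tQ(S)-(1-t)_+\le P(S)-Q(S)\le d.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
  Since $C$ is a nonnegative constant, $\Var A=\Var B$ and $\Ex B\le\Ex A$.
  Moreover, $\Ex A\le d$ by Lemma~\ref{lem:mean}.
  Thus
  \[
    \Ex\left[(A-d)^2\right]=\Var A+(d-\Ex A)^2\le\Var B+(d-\Ex B)^2=\Ex\left[(B-d)^2\right]\le d^2,
  \]
  where the last step is the induction hypothesis averaged over $X$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.
We remark that the resulting variance bound, like \cite[Lemma~3]{ABG26}, is an instance of the classical energy inequality for increasing processes with bounded potential (see \cite{Gar73,Kik92}).
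The induction above replaces the usual proof of that inequality.

\section{Further improved run-time}\label{sec:faster}

By sorting the likelihood ratios in each coordinate, Anand, Benford, and Guo also obtain the running time $O\left(qn\log q+n\log q\cdot\eps^{-2}\log\frac1\delta\right)$, and they show that $\Omega(qn)$ queries are necessary \cite[Section~4]{ABG26}.
Our induction tolerates a random estimate in place of $C$, which lets us avoid both sorting and searching.

We use the alias method \cite{Wal77,Vos91}: a distribution on $[q]$ can be preprocessed in $O(q)$ time, after which each independent sample costs $O(1)$ operations, one uniform real, and one uniform element of $[q]$.

\begin{theorem}\label{thm:faster}
  If a uniform element of $[q]$ can be drawn at unit cost, then the guarantee of Theorem~\ref{thm:main} can be achieved in time $O\left(qn+n\,\eps^{-2}\log\frac1\delta\right)$.
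\end{theorem}

\begin{proof}
  In the call $\Est(i,t)$, define functions $u$ and $w$ on $[q]$ by
  \[
    (u,w):=\begin{cases}
      \bigl((P_i-tQ_i)_+,\ (P_i-Q_i)_+\bigr)&\text{if }t\ge1,\\
      \bigl((tQ_i-P_i)_+,\ (Q_i-P_i)_+\bigr)&\text{if }t<1.
    \end{cases}
  \]
  Then $C=\sum_cu(c)$, using $(x)_+-x=(-x)_+$ when $t<1$.
  Also $0\le u\le w$, and $\sum_cw(c)=d_i$, where $d_i:=\dTV(P_i,Q_i)\le d$.
  Draw $Y$ from $w/d_i$ with fresh randomness, and replace $C$ by $\widehat C:=d_i\,u(Y)/w(Y)$.
  (If $d_i=0$, set $\widehat C:=0$.)
  Then $\Ex\widehat C=C$ and $0\le\widehat C\le d$, so $\Var\widehat C\le dC$.

  The output is now $A=\widehat C+B$, with independent summands, and Lemma~\ref{lem:mean} holds as before.
  We claim that $\Ex[(A-d)^2]\le d^2+d\Ex A$.
  This is clear for $i=0$, and for $i\ge1$ induction gives
  \begin{align*}
    \Ex\left[(A-d)^2\right]&=\Var\widehat C+\Var B+(d-\Ex A)^2\\
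    &\le dC+\Ex\left[(B-d)^2\right]\le dC+d^2+d\Ex B=d^2+d\Ex A.
  \end{align*}
  The modified $\Est(n,1)$ therefore has variance at most $2d^2$, and it suffices to double $s$ in the proof of Theorem~\ref{thm:main}.

  At coordinate $i$ we only sample from $P_i$, $(P_i-Q_i)_+/d_i$, and $(Q_i-P_i)_+/d_i$, none of which depends on $t$.
  All the $d_i$ and all the alias tables are computed once, in $O(qn)$ time.
  After that, each run of the estimator takes $O(n)$ time.
\end{proof}

\end{document}
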